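# A second law for Muon: optimal rates without variance reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known rate for Muon and Signum with momentum and weight decay on smooth convex stochastic problems is $T^{-1/3}$. We prove that the same update, with a parameter-free schedule and a slightly random initialization, converges at rate $\tilde O(L/T+\sigma\sqrt{d/T})$. This holds for every norm and for arbitrary state-dependent noise of bounded variance. The update contracts phase-space volume slowly, so on average its state holds almost no information about the latest sample. The same principle gives rates under heavy tails, without smoothness and without convexity. We also show that a polynomial dimension factor is unavoidable for plain momentum with the usual constant tunings, even when the noise is one-dimensional. For Gaussian and other regular noise, Lion's second momentum coefficient removes this factor.

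## 1. Introduction

Let $\|\cdot\|$ be a norm on $\mathbb R^d$ with unit ball $K$. Let $\|\cdot\|_*$ be the dual norm, with unit ball $K_*$. Fix a measurable map $s(m)\in\arg\min_{v\in K}\langle m,v\rangle$. Non-Euclidean SGD with momentum and weight decay is

$$m_t=(1-\alpha_t)m_{t-1}+\alpha_tg_t,\qquad s_t=s(m_t),\qquad x_{t+1}=(1-\beta_t)x_t+\beta_ts_t, \tag{1}$$

where $g_t=g(x_t;\xi_t)$ is a stochastic gradient of $f$. The spectral norm gives Muon [1], and the $\ell_\infty$ norm gives Signum, that is, SignSGD with momentum [2]. A constraint radius is absorbed into the norm.

Kovalev and Borodich [3] ask whether this simple method can match AdaGrad and Shampoo. They use structured smoothness and noise constants, which we write as $L_{\rm tr}$ and $\sigma_{\rm tr}$. On convex problems the adaptive methods need $O(L_{\rm tr}/\epsilon+\sigma_{\rm tr}^2/\epsilon^2)$ samples [4]. The bound of [3] for (1) has an additional term $L_{\rm tr}\sigma_{\rm tr}^2/\epsilon^3$. This exponent goes back to Mokhtari, Hassani and Karbasi [5]. It improves to $\epsilon^{-2}$ with variance reduction, which needs two gradients per step and smoothness of the stochastic gradients themselves [3, 6].

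For smooth nonconvex problems, $\epsilon^{-4}$ is tight for Muon [7]. With a Lipschitz Hessian, an added extrapolation step gives $\epsilon^{-3.5}$ [3, 8]. Without smoothness, Muon with fixed momentum can fail to converge [9, 10]. With momentum tending to one it converges asymptotically [10]. The known finite-time nonsmooth rates modify the update direction [9–12].

To our knowledge, the comparison for the unmodified direction $s(m_t)$ is as follows, up to logarithms.

| Objective | Best previous sample complexity | This paper |
|---|---|---|
| Smooth, convex | $\epsilon^{-3}$ | $\epsilon^{-2}$ |
| Lipschitz, convex | no rate | $\epsilon^{-2}$, with random step sizes |
| Lipschitz Hessian, nonconvex | $\epsilon^{-4}$ | $\epsilon^{-3.5}$, at an averaged iterate |
| Lipschitz, nonconvex | no rate | $\delta^{-1}\epsilon^{-3}$, with random step sizes |

We also answer the question of [3]. Plain momentum matches the adaptive methods under isotropic sub-Gaussian noise (Theorem 1). With the constant tunings considered in [3], it provably does not match them in general (Theorem 2). Lion's update matches them under additive Gaussian noise of any covariance (Theorem 3).

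The usual analyses bound the tracking error $\|m_t-\nabla f(x_t)\|_*$. We instead bound the correlation between $s_t$ and the current noise, using an entropy balance.

## 2. Results

The samples $\xi_t$ are i.i.d., and $n(x;\xi)=g(x;\xi)-\nabla f(x)$ has mean zero. Write $n_t=n(x_t;\xi_t)$ and $\nabla_t=\nabla f(x_t)$. We call $f$ *$L$-smooth* if $\|\nabla f(x)-\nabla f(y)\|_*\le L\|x-y\|$. If $f$ is only Lipschitz, conditions involving $\nabla f$ are required almost everywhere.

**(N) Noise.** One of the following holds at every $x$.

- $\mathbb E\|n(x;\xi)\|_*^p\le\sigma^p$ for some $p\in(1,2]$. Put $\nu=1-1/p$.
- $\mathbb Ee^{\lambda\langle n(x;\xi),v\rangle}\le e^{\lambda^2\sigma^2/2}$ for all $v\in K$ and $\lambda\in\mathbb R$. Put $\nu=1/2$.

The noise may be discrete, asymmetric and discontinuous in $x$. The assumptions of [3] imply $L_{\rm tr}$-smoothness, and (N) with $p=2$ and $\sigma=\sigma_{\rm tr}$.

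**(I) Initialization.** The pair $(x_1,m_0)$ is independent of the samples, $x_1$ is bounded, and $m_0$ is integrable. The pair has a density bounded by $(r^d\operatorname{vol}K\operatorname{vol}K_*)^{-1}$.

For example, take $x_1$ and $m_0$ independent and uniform on norm and dual-norm balls whose radii have product $r$. Given $D\ge\mathbb E\|x_{T+1}\|\cdot\mathbb E\|m_T\|_*$, set

$$\Lambda=2+\log_+(D/r)+4\log(T+2).$$

In all our settings $D$ grows at most polynomially in $T$. Thus $\Lambda=O(\log T)$, even for a perturbation as small as $r=T^{-100}$.

By **randomized steps** we mean that $\beta_t$ in (1) is replaced by $1-e^{-U_t}$, where the $U_t$ are independent and uniform on $[0,2\beta_t]$.

In the convex results, $x_1\in K$, the point $x^*$ minimizes $f$ over $K$, and

$$E_0=\mathbb E\big[f(x_1)-f^*+2\|m_0\|_*\big].$$

The upper bounds use only star-convexity: $\langle\nabla f(x),x-x^*\rangle\ge f(x)-f^*$.

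**Theorem 1 (plain momentum).** *Assume (N), (I) and star-convexity. Run (1) with $\alpha_t=\beta_t=2/(t+2)$.*

*(a) If $f$ is $L$-smooth, then for every $T\ge1$,*

$$\mathbb Ef(x_{T+1})-f^*\le\frac{2E_0}{T^2}+\frac{8L}T+4\sigma\Big(\frac{d\Lambda}T\Big)^{\nu}.$$

*(b) If $f$ is only $G$-Lipschitz and the steps are randomized, the same bound holds with $8L/T$ replaced by $12G\sqrt{d\Lambda/T}$.*

The schedule does not depend on $L$, $G$, $\sigma$, $p$ or $T$. Up to the logarithm, the noise term is minimax optimal for Signum for every $p$ and $T\ge d$. It is also optimal for Muon under isotropic Gaussian noise (Section 8). For that noise $\sigma\sqrt d\asymp\sigma_{\rm tr}$, so the $\epsilon^{-3}$ term of [3] disappears at only logarithmic cost.

One might hope to replace $\sigma\sqrt d$ by $\sigma_{\rm tr}$ for anisotropic noise too. The next theorem rules this out for constant parameters $\beta\le\alpha$, a range containing all the convex tunings in [3].

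**Theorem 2 (plain momentum must pay for dimension).** *There are absolute constants $c,d_0>0$ with the following property. Let $d\ge d_0$, $T\ge T_0(d)$ and $K=[-1,1]\times B_2^{d-1}$. Let the noise be a standard Gaussian in the first coordinate only. For all constant parameters $0<\beta\le\alpha\le1$, there is a convex polynomial $f$ of degree at most two, with $L\le1$ and $f(0)-f^*\le1$, such that (1) started from $(x_1,m_0)=(0,\nabla f(0))$ satisfies*

$$\mathbb Ef(x_{T+1})-f^*\ge c\,d^{1/4}/\sqrt T.$$

*If $\alpha=\beta$, the lower bound is $c\sqrt{d/T}$.*

This is Muon on the $2\times d$ matrices $\left(\begin{smallmatrix}u&0\\0&y^\top\end{smallmatrix}\right)$. The instances have $L_{\rm tr},\sigma_{\rm tr}=O(1)$, so one-sided Shampoo has error $O(1/\sqrt T)$ on them.

Lion [13] uses one more coefficient, with no additional memory or gradients. For a general norm, we replace the direction in (1) by

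$$s_t=s\big((1-\sqrt{\alpha_t})\,m_{t-1}+\sqrt{\alpha_t}\,g_t\big). \tag{2}$$

Lion's default coefficients $(0.9,0.99)$ are exactly (2) with $\alpha=0.01$.

**(R) Regular noise.** At every $x$, independent copies $n,n'$ of the noise satisfy

$$\mathbb E\|n\|_*\le w,\qquad \mathbb E\|y+n+\delta n'\|_*\le\mathbb E\|y+n\|_*+\delta^2w\quad\text{for all }y\text{ and }\delta>0.$$

In addition, the noise laws at $x$ and $x'$ are within Wasserstein-1 distance $M\|x-x'\|$, measured in $\|\cdot\|_*$. Additive noise, whose law does not depend on $x$, has $M=0$.

Here are two examples satisfying the displayed inequalities.

- Every Gaussian works with $w=\mathbb E\|n\|_*$, since $n+\delta n'$ has the law of $\sqrt{1+\delta^2}\,n$.
- For the $\ell_\infty$ norm, noise with log-concave marginals of standard deviations $\sigma_i$ works with $w=\sum_i\sigma_i$. The marginal densities are at most $1/\sigma_i$, so $y\mapsto\mathbb E|y+n_i|$ has second derivative at most $2/\sigma_i$.

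**Theorem 3 (Lion removes the dimension).** *Assume (R), $L$-smoothness and star-convexity. Use direction (2) with $\alpha_t=\beta_t=2/(t+2)$ and any initialization. Then*

$$\mathbb Ef(x_{T+1})-f^*\le\frac{2E_0}{T^2}+\frac{8L}T+\frac{14w+22M}{\sqrt T}.$$

For additive Gaussian noise, the last term is minimax optimal for every norm and every covariance (Section 8). Since $L\le L_{\rm tr}$ and $w\le\sigma_{\rm tr}$, the rate is then at least as good as the adaptive rate quoted above.

It can be much better. Consider independent standard Gaussians on the first row and column of a $k\times k$ matrix. Then $w\le2\sqrt k$, whereas $\sigma_{\rm tr}\ge k$ for either side of preconditioning.

For nonconvex problems we drop weight decay and set $x_{t+1}=x_t+\eta s_t$. Randomized steps now replace $\eta$ by $U_t\sim\mathrm{Unif}[0,2\eta]$. Let $\Delta=\mathbb Ef(x_1)-\inf f$.

**Theorem 4 (nonconvex problems).** *Assume (N) and (I). Let $\alpha_t=1/k$ for an integer $k\ge2$, and let $T\ge k\Lambda$. Choose $j$ uniformly from $\{0,\dots,T-k\}$. Let $\bar x$ and $\bar\nabla$ be the averages of $x_i$ and $\nabla_i$ over $j<i\le j+k$. Then*

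$$\mathbb E\|\bar\nabla\|_*\le\frac{6\Delta}{\eta T}+\frac{6k\,\mathbb E\|m_0\|_*}T+25\sigma\Big(\frac dk\Big)^\nu+\begin{cases}3L\eta,&f\ L\text{-smooth, fixed steps},\\30G\sqrt{d/k},&f\ G\text{-Lipschitz, randomized steps}.\end{cases}$$

*In the smooth case with direction (2), assume only (R) with $M=0$ and $T\ge2k$. Then the bound holds with $50w/\sqrt k$ in place of $25\sigma(d/k)^\nu$.*

Take $\nu=1/2$ and $\mathbb E\|m_0\|_*\le\epsilon$. The last two rows of the table follow.

- **$L_2$-Lipschitz Hessian.** Taylor expansion at $\bar x$ gives $\|\nabla f(\bar x)-\bar\nabla\|_*\le L_2(k\eta)^2/2$. Choose $k\asymp1+d\sigma^2/\epsilon^2$ and $\eta\asymp\min\{\epsilon/L,\sqrt{\epsilon/L_2}/k\}$. Then $\mathbb E\|\nabla f(\bar x)\|_*=O(\epsilon)$ after $O(L\Delta\epsilon^{-2}+k\sqrt{L_2}\,\Delta\epsilon^{-3/2}+k\Lambda)$ steps.
- **Lipschitz objective.** Choose $k\asymp1+d(\sigma+G)^2/\epsilon^2$ and $\eta=\delta/(2k)$. Then $\bar\nabla$ averages gradients within distance $\delta$ of $\bar x$. So $\bar x$ is $(\delta,O(\epsilon))$-Goldstein stationary in expectation after $O(k\Delta/(\delta\epsilon)+k\Lambda)$ steps.

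## 3. The information budget

This section concerns the direction $s_t=s(m_t)$, under (N) and (I), with $\alpha_t,\beta_t<1$. Define the mutual informations

$$I_t=I\big(\xi_t;(x_t,m_t)\big),\qquad J_t=I\big(U_t;(x_{t+1},m_t)\big),$$

with $J_t=0$ for deterministic steps.

**Lemma 5 (second law).** *All states have densities, and*

$$\sum_{t=1}^T(I_t+J_t)\le d\Big(2+\log\frac Dr\Big)+d\sum_{t=1}^T\log\frac1{(1-\alpha_t)(1-\beta_t)}.$$

*Without weight decay, read $\beta_t=0$.*

*Proof.* Write $H$ for differential entropy. If $\mathbb E\|X\|\le a$, then

$$H(X)\le\log\operatorname{vol}K+d\log(ea). \tag{3}$$

To see this, apply Gibbs' inequality with the density proportional to $e^{-d\|x\|/a}$. Its normalizing constant is $d!\,(a/d)^d\operatorname{vol}K\le a^d\operatorname{vol}K$. The same bound holds for the dual norm. In particular, a bounded density with finite first moment has finite entropy.

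An iteration consists of two half-steps:

$$(x,m)\mapsto\big(x,(1-\alpha)m+\alpha g(x;\xi)\big),\qquad(x,m)\mapsto\big((1-\beta)x+\beta s(m),m\big).$$

Extend $g$ by zero wherever it is undefined. Both maps are bijections with measurable inverses. By Fubini's theorem, they multiply Lebesgue measure by $(1-\alpha)^d$ and $(1-\beta)^d$ respectively. No continuity of $g$ or $s$ is needed. A randomized step has factor $e^{-dU}$, and a step without weight decay has factor $1$.

Thus each half-step has the form $Z'=F_\omega(Z)$, where $\omega$ is independent of $Z$ and $F_\omega$ multiplies volume by $e^{-c(\omega)}$ for a bounded function $c$. By induction, all states have bounded densities and finite first moments.

A change of variables gives $H(Z'\mid\omega)=H(Z)-\mathbb Ec(\omega)$. Therefore

$$I(\omega;Z')=H(Z')-H(Z)+\mathbb Ec(\omega).$$

Sum over all half-steps, using $\mathbb EU_t=\beta_t\le-\log(1-\beta_t)$ for randomized weight decay. The entropies telescope to $H(x_{T+1},m_T)-H(x_1,m_0)$. By subadditivity, (3) and (I), this is at most $d(2+\log(D/r))$. ∎

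Let $\operatorname{Hel}^2(P,Q)=\int(\sqrt P-\sqrt Q)^2$, and recall that $\operatorname{Hel}^2(P,Q)\le\mathrm{KL}(P\|Q)$. If $p\in(1,2]$ and both $\mathbb E_P|\varphi|^p$ and $\mathbb E_Q|\varphi|^p$ are at most $a^p$, then

$$|\mathbb E_P\varphi-\mathbb E_Q\varphi|\le2a\,\big(\operatorname{Hel}^2(P,Q)\big)^{1-1/p}. \tag{4}$$

This follows from Hölder's inequality for the measure $P+Q$. Indeed, the conjugate exponent $p'$ is at least $2$, so

$$\int\Big|\frac{P-Q}{P+Q}\Big|^{p'}(P+Q)\le\int\frac{(P-Q)^2}{P+Q}\le2\operatorname{Hel}^2(P,Q).$$

The next lemma converts information into a bound on bias, following Russo–Zou and Xu–Raginsky [14].

**Lemma 6.** $|\mathbb E\langle n_t,s_t\rangle|\le2\sigma I_t^{\nu}$.

*Proof.* Let $P$ be the law of $(\xi_t,x_t,m_t)$. Let $Q$ be its law after replacing $\xi_t$ by an independent copy. Then $\mathrm{KL}(P\|Q)=I_t$.

The function $\varphi=\langle n(x;\xi),s(m)\rangle$ satisfies $\mathbb E_Q\varphi=0$ and $|\varphi|\le\|n(x;\xi)\|_*$. Under both laws, $\xi$ is independent of $x$. So (4) with $a=\sigma$ proves the claim under the moment assumption.

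Under the sub-Gaussian assumption, the Donsker–Varadhan inequality gives $\lambda\mathbb E_P\varphi\le I_t+\lambda^2\sigma^2/2$ for all $\lambda$. Hence $|\mathbb E_P\varphi|\le\sigma\sqrt{2I_t}$. ∎

Random step lengths are used in [15] to relate function differences to gradients at later query points. The information budget lets us use the gradient at the *current* point.

**Lemma 7 (descent without smoothness).** *Let $f$ be $G$-Lipschitz and let the steps be randomized. With weight decay,*

$$\mathbb Ef(x_{t+1})\le\mathbb Ef(x_t)+\beta_t\mathbb E\langle\nabla_t,s_t-x_t\rangle+4\beta_tG\sqrt{2J_t}.$$

*Without weight decay,*

$$\mathbb Ef(x_{t+1})\le\mathbb Ef(x_t)+\eta\,\mathbb E\langle\nabla_t,s_t\rangle+2\eta G\sqrt{2J_t}.$$

*Proof.* With weight decay, put $\eta=\beta_t$ and

$$\Phi_u(x,m)=\big(s(m)+e^{-u}(x-s(m)),\,m\big),\qquad\varphi=\langle\nabla f(x),s(m)-x\rangle.$$

Without it, put $\Phi_u(x,m)=(x+us(m),m)$ and $\varphi=\langle\nabla f(x),s(m)\rangle$. In both cases $(\Phi_u)$ is a one-parameter group of bijections. We have $|\varphi|\le2G$ in the first case and $|\varphi|\le G$ in the second.

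Let $\rho_u$ be the density of $\Phi_u(x_t,m_t)$, and let $U,U'$ be independent and uniform on $[0,2\eta]$. By Rademacher's and Fubini's theorems, almost surely $f$ is differentiable at almost every time along the trajectory. The density of $|U-U'|$ is $\mathbb P(U>u)/\eta$. Hence

$$\mathbb Ef(x_{t+1})-\mathbb Ef(x_t)=\int_0^{2\eta}\mathbb P(U>u)\Big(\int\varphi\rho_u\Big)du=\eta\,\mathbb E\int\varphi\,\rho_{|U-U'|}.$$

Hellinger distance is invariant under bijections. With $\bar\rho=\mathbb E\rho_U$, the group property gives

$$\mathbb E\operatorname{Hel}^2(\rho_{|U-U'|},\rho_0)=\mathbb E\|\sqrt{\rho_U}-\sqrt{\rho_{U'}}\|_{L^2}^2\le2\,\mathbb E\|\sqrt{\rho_U}-\sqrt{\bar\rho}\|_{L^2}^2\le2J_t.$$

The first inequality holds because its left side is twice the variance of $\sqrt{\rho_U}$. Now apply (4) with $p=2$, followed by Jensen's inequality. ∎

## 4. Proof of Theorem 1

Define

$$\psi(m)=\max_{v\in K}\langle m,x^*-v\rangle=\langle m,x^*\rangle+\|m\|_*\ \ge0.$$

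Energies of the form $f+\psi$ are known from deterministic and continuous-time analyses [10, 16]. Since $s_t$ attains the maximum for $m_t$,

$$\psi(m_t)\le(1-\alpha_t)\psi(m_{t-1})+\alpha_t\langle g_t,x^*-s_t\rangle.$$

Lemma 6 therefore gives

$$\mathbb E\psi(m_t)\le(1-\alpha_t)\mathbb E\psi(m_{t-1})+\alpha_t\mathbb E\langle\nabla_t,x^*-s_t\rangle+2\alpha_t\sigma I_t^\nu. \tag{5}$$

We also have

$$\mathbb Ef(x_{t+1})\le\mathbb Ef(x_t)+\alpha_t\mathbb E\langle\nabla_t,s_t-x_t\rangle+\alpha_te_t. \tag{6}$$

In case (a), this holds with $e_t=2L\alpha_t$, by smoothness and $\|s_t-x_t\|\le2$. In case (b), it holds with $e_t=4G\sqrt{2J_t}$, by Lemma 7.

Add (5) and (6). The terms containing $s_t$ cancel. By star-convexity, $\mathcal E_t=\mathbb E[f(x_{t+1})-f^*+\psi(m_t)]$ satisfies

$$\mathcal E_t\le(1-\alpha_t)\mathcal E_{t-1}+\alpha_t(e_t+2\sigma I_t^\nu).$$

Multiply by $A_t=(t+1)(t+2)/2$ and sum:

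$$A_T\mathcal E_T\le E_0+\sum_{t\le T}(t+1)(e_t+2\sigma I_t^\nu). \tag{7}$$

Since $\prod_{t\le T}(1-\alpha_t)=1/A_T$, Lemma 5 gives $\sum_t(I_t+J_t)\le d\Lambda$. Divide (7) by $A_T$, and use $(t+1)/A_T\le2/T$ and concavity. The noise contributes at most $4\sigma(d\Lambda/T)^\nu$. The terms $e_t$ contribute at most $8L/T$ in case (a), and $8\sqrt2\,G\sqrt{d\Lambda/T}$ in case (b). ∎

The same proof applies when the feasible set is any convex body inside the unit ball. It therefore covers stochastic Frank–Wolfe with momentum in general.

## 5. Proof of Theorem 3

The fresh noise in (2) plays the role of the perturbation in follow-the-perturbed-leader [17]. Put

$$\lambda_t=\frac{\sqrt{\alpha_t}}{1-\sqrt{\alpha_t}},\qquad\Psi_t(m)=\mathbb E_\xi\,\psi\big(m+\lambda_tn(x_t;\xi)\big).$$

Then $\Psi_t$ is convex and $\psi\le\Psi_t\le\psi+\lambda_tw$.

Condition on the past, and write $\mathbb E_t$ for the conditional expectation. Abbreviate $\alpha=\alpha_t$, $\lambda=\lambda_t$ and $m=m_{t-1}$. Let $\mu=\alpha/(1-\alpha)\le\lambda$ and $y=(1-\alpha)(m+\mu\nabla_t)$. By (R), homogeneity and the triangle inequality,

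$$\begin{aligned}\mathbb E_t\Psi_t(m_t)&=\mathbb E\,\psi(y+\lambda n+\alpha n')\\&\le\mathbb E\,\psi(y+\lambda n)+\alpha^2w/\lambda\\&\le(1-\alpha)\Psi_t(m+\mu\nabla_t)+\alpha(\lambda+\alpha/\lambda)w.\end{aligned}$$

The vector $x^*-s_t$ is a subgradient of $\psi$ at $m+\lambda\nabla_t+\lambda n_t$. By convexity,

$$\Psi_t(m+\mu\nabla_t)-\Psi_t(m)\le\frac\mu\lambda\big[\Psi_t(m+\lambda\nabla_t)-\Psi_t(m)\big]\le\mu\,\mathbb E_t\langle\nabla_t,x^*-s_t\rangle.$$

For $\alpha\le2/3$ we have $\lambda\le5.5\sqrt\alpha$ and $\lambda+\alpha/\lambda\le6\sqrt\alpha$. Hence

$$\mathbb E_t\Psi_t(m_t)\le(1-\alpha)\Psi_t(m_{t-1})+\alpha\,\mathbb E_t\langle\nabla_t,x^*-s_t\rangle+6\alpha^{3/2}w. \tag{8}$$

Smoothing by centered noise is monotone in its scale, and $\lambda_{t+1}\le\lambda_t$. The Wasserstein condition therefore gives

$$\Psi_{t+1}\le\Psi_t+\lambda_tM\|x_{t+1}-x_t\|\le\Psi_t+11\alpha_t^{3/2}M.$$

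Repeat Section 4 with $\Psi_{t+1}(m_t)$ in place of $\psi(m_t)$. We obtain (7) with $E_0+\lambda_1w$ in place of $E_0$, and $(6w+11M)\sqrt{\alpha_t}$ in place of $2\sigma I_t^\nu$. The theorem follows from

$$\frac1{A_T}\sum_{t\le T}(t+1)\sqrt{\alpha_t}\le\frac2{\sqrt T},\qquad\frac{\lambda_1}{A_T}\le\frac2{\sqrt T}.\qquad∎$$

## 6. Proof of Theorem 4

Inequality (5) holds with $0$ in place of $x^*$, that is, with $\psi=\|\cdot\|_*$. Smoothness or Lemma 7 gives

$$-\mathbb E\langle\nabla_t,s_t\rangle\le\frac{\mathbb Ef(x_t)-\mathbb Ef(x_{t+1})}\eta+e_t,$$

where $e_t=L\eta/2$ or $e_t=2G\sqrt{2J_t}$ respectively. Summing (5) yields

$$S:=\sum_{t=0}^T\mathbb E\|m_t\|_*\le k\,\mathbb E\|m_0\|_*+\frac\Delta\eta+\sum_{t=1}^T(e_t+2\sigma I_t^\nu). \tag{9}$$

By Lemma 5, $T^{-1}\sum_t(I_t+J_t)\le d\Lambda/T+2d/k\le3d/k$. The momentum recursion gives

$$\frac1k\sum_{i=j+1}^{j+k}g_i=m_{j+k}-m_j+\frac1k\sum_{i=j}^{j+k-1}m_i.$$

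There are at least $T/2$ choices of $j$, so the expected dual norm of the left side is at most $6S/T$.

It remains to show that the window average $\bar n$ of the noise satisfies $\mathbb E\|\bar n\|_*\le4\sigma(d/k)^\nu$.

*Sub-Gaussian noise.* Take a $\frac12$-net of $K$ with at most $5^d$ points. Each $\langle\bar n,v\rangle$ is sub-Gaussian with variance proxy $\sigma^2/k$. Thus $\mathbb E\|\bar n\|_*\le2\sigma\sqrt{2d\log5/k}$.

*Bounded $p$-th moment.* Split each $n_i$ according to whether its dual norm exceeds $b=\sigma(k/d)^{1/p}$, and center both parts conditionally. The large parts contribute at most $2\sigma^pb^{1-p}$. By John's theorem, there is a Euclidean norm with $\|\cdot\|_*\le|\cdot|\le\sqrt d\,\|\cdot\|_*$. By martingale orthogonality, the small parts contribute at most $(d\sigma^pb^{2-p}/k)^{1/2}$. The total is $3\sigma(d/k)^\nu$.

Combining these bounds with (9) and concavity proves the first claim, since $12\sqrt3+4\le25$ and $12\sqrt6\le30$.

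For direction (2), the function $\Psi_t$ does not depend on $t$. Summing (8) instead of (5) gives

$$S\le k(\mathbb E\|m_0\|_*+\lambda w)+\Delta/\eta+T(L\eta/2+6w/\sqrt k),\qquad\lambda\le4/\sqrt k.$$

Let $n$ be an independent copy of the noise. Jensen's inequality and $k$ applications of (R) give

$$\mathbb E\|\bar n\|_*\le\mathbb E\|\bar n+n/\sqrt k\|_*\le2w/\sqrt k.$$

The total coefficient of $w/\sqrt k$ is at most $12+36+2=50$. ∎

## 7. Proof of Theorem 2

We couple the noisy coordinate to noiseless oscillators that absorb energy from it, as in the heat bath of Ford, Kac and Mazur [18]. Below, $c,C,C_1$ are positive absolute constants, and $O_d(\cdot)$ hides constants depending only on $d$.

**Proposition 8.** *Suppose $d\ge d_0$, $\beta\le\alpha\le\sqrt d\,\beta$ and $\alpha\le\alpha_0(d)$. There is an instance as in Theorem 2 with*

$$\mathbb Ef(x_{t+1})-f^*\ge c\beta\sqrt{d/\alpha}\qquad\text{for all }t\ge C_1/\alpha.$$

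*Proof.* **Construction.** Put $k=d-2$ and $x=(u,y_0,\dots,y_{k-1},z)$. Set

$$q=\sqrt{(1-\alpha)(1-\beta)},\qquad\gamma=1-q\in[\alpha/2,\alpha],\qquad\rho=(1-\alpha)/q\in[q,1].$$

Let $\delta>0$ be a small absolute constant, to be fixed in Step 4. Define

$$N=\lceil10/\gamma\rceil,\quad W=\lceil N/(\delta k)\rceil,\quad W'=\lceil W/\delta^2\rceil,\quad\kappa=\frac{\delta}{3\beta N\sqrt{W'}},\quad C_1=4\log\frac1\delta.$$

Take $d_0$ large and $\alpha_0(d)$ small. Then $\alpha(W+W')\le\delta$, $N\ge2k$ and $W'\le4N/(\delta^3k)$. Also $\beta N\ge10/\sqrt d$, so $\kappa\to0$ as $\alpha\to0$ with $d$ fixed. We may therefore assume that $\kappa$ is as small as needed in terms of $d$.

Let $\theta_j=(j+\frac12)\pi/N$. For $0\le j<k$, define

$$\ell_j=\frac{2-\alpha-\beta-2q\cos\theta_j}{\alpha\beta},\qquad\kappa_j=\kappa\Big(1-\frac{j+1/2}k\Big)\cos\frac{\theta_j}2.$$

The numerator of $\ell_j$ equals $(\sqrt{1-\alpha}-\sqrt{1-\beta})^2+2q(1-\cos\theta_j)$. It follows that $c\le\ell_j=O_d(1)$. Put $\mu=1/(4+4\max_j\ell_j)$ and $a_j=\sqrt{\kappa_j/(\mu\ell_j)}$, so that $a_j^2=O_d(\kappa)$. The objective is

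$$f(x)=\mu z+\frac12\sum_{j<k}\kappa_jX_j^2,\qquad X_j=u-y_j/a_j.$$

It is convex, and its Hessian form on $K$ is at most $2k\kappa+\frac12\le1$. Moreover, $f^*=-\mu$ and $f-f^*\ge\frac12\sum_j\kappa_jX_j^2$ on $K$.

**Step 1: solving the dynamics.** The $z$-momentum always equals $\mu$. Write the $y_j$-momentum as $\mu a_jP_{j,t}$. Let $v_t$ be the first coordinate of $s_t$, which is $\pm1$ almost surely. Then

$$P_{j,t}=(1-\alpha)P_{j,t-1}-\alpha\ell_jX_{j,t},\qquad X_{j,t+1}=(1-\beta)X_{j,t}+\beta(v_t+\chi_tP_{j,t}),$$

where $\chi_t=(1+\sum_ja_j^2P_{j,t}^2)^{-1/2}$ and $X_{j,1}=P_{j,0}=0$.

First replace $\chi_t$ by $1$, and let $v$ be an arbitrary input with $v_\tau=0$ for $\tau\le0$. Eliminating $P$ gives

$$X_{j,t+1}-2q\cos\theta_j\,X_{j,t}+q^2X_{j,t-1}=\beta\big(v_t-(1-\alpha)v_{t-1}\big).$$

The impulse response of this recurrence is

$$q^i\frac{\sin((i+1)\theta_j)}{\sin\theta_j}=q^i\sum_{l=0}^i\frac{\cos((l+\frac12)\theta_j)}{\cos(\theta_j/2)}.$$

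Exchanging sums yields

$$X_{j,t+1}=\frac{\beta\,\hat b_j}{\cos(\theta_j/2)},\qquad\hat b_j:=\sum_{i\ge0}b_i\cos\big((i+\tfrac12)\theta_j\big), \tag{10}$$

where

$$b_i=h_i+(1-\rho)\sum_{l>i}h_l,\qquad h_i=q^iv_{t-i}.$$

Since $1-\rho\le\gamma$, we have $|b_i|\le2q^i\sup|v|$.

The true system is this linear system with inputs $v_t+(\chi_t-1)P_{j,t}$. Suppose these inputs are bounded by $2$ before time $t$. Then (10) gives $|X_{j,\tau}|\le16$ for $\tau\le t$, and so $|P_{j,t}|\le16\ell_j$. Hence $(\chi_t-1)P_{j,t}=O_d(\kappa)$, and the inputs at time $t$ are also bounded by $2$.

By induction and linearity, (10) holds for the true system up to an error $O_d(\kappa)$, uniformly in time. From now on $b$ is built from the true signs $v_t$.

**Step 2: the force on $u$ is small.** Let $\mathcal F(\phi)=\sum_{|l|<k}(1-|l|/k)e^{\mathrm il\phi}\ge0$ be the Fejér kernel. Comparing coefficients shows that

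$$\sum_{j<k}\Big(1-\frac{j+1/2}k\Big)\cos\big((j+\tfrac12)\phi\big)=\tfrac12\cos(\phi/2)\,\mathcal F(\phi).$$

Put $\phi_i=(i+\frac12)\pi/N$. Any $2N$ consecutive values $\mathcal F(\phi_i)$ sum to $2N$. By (10), at every time,

$$|\partial_uf|=\Big|\sum_j\kappa_jX_j\Big|\le\kappa\beta\sum_iq^i\mathcal F(\phi_i)+O_d(\kappa^2)\le3\kappa\beta N=\frac\delta{\sqrt{W'}}.$$

**Step 3: the signs persist.** We claim that

$$\mathbb P(v_\tau\ne v_{\tau+l})\le6\delta\qquad\text{for }\tau\ge W',\ 0\le l\le W. \tag{11}$$

Condition on the history up to $\tau_0=\tau-W'$, and write $\zeta_t$ for the Gaussian noise. At time $\tau_0+i$, the $u$-momentum is a positive multiple of

$$m_{u,\tau_0}/\alpha+\sum_{i'=1}^{i}(1-\alpha)^{-i'}\big(\partial_uf(x_{\tau_0+i'})+\zeta_{\tau_0+i'}\big).$$

For $i\le W+W'$ the weights lie in $[1,2]$. By Step 2, the force terms total at most $4\delta\sqrt{W'}$ in absolute value.

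Let $A$ be the initial term plus the first $W'$ noise terms, and let $B$ be the sum of the next $l$ noise terms. These are independent Gaussians with $\operatorname{Var}A\ge W'$ and $\mathbb E|B|\le2\sqrt W$. The two signs can differ only if $|A|\le|B|+4\delta\sqrt{W'}$. Bounding the density of $A$ shows that this has probability at most $2\sqrt{W/W'}+4\delta\le6\delta$.

**Step 4: the bath is excited.** Fix $t\ge C_1/\alpha$, so that $q^{t/2}\le\delta$. Regard $\hat b$ as a vector indexed by $0\le j<N$. For any sequence $a$, put

$$[a]=\sum_{n\ge0}\|a\mathbf 1_{[nN,(n+1)N)}\|_2.$$

We use two consequences of discrete Fourier orthogonality. If $a$ is supported in $[0,N)$, then $\|\hat a\|_2=\sqrt{N/2}\,\|a\|_2$. For general $a$, Parseval's identity on each block gives

$$\Big(\sum_{j<N}\Big|\sum_la_le^{\mathrm il\theta_j}\Big|^2\Big)^{1/2}\le\sqrt{2N}\,[a]. \tag{12}$$

The same bound holds for the corresponding sine and cosine sums, with any phases.

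Inverting the definition of $b$ gives $h_i=b_i-(1-\rho)\sum_{n\ge0}\rho^nb_{i+1+n}$. Hence

$$\|b\|_2\ge\tfrac12\|h\|_2\ge\frac1{4\sqrt\gamma}.$$

Since $q^N\le e^{-10}$, we also have $[b\mathbf 1_{[N,\infty)}]\le10^{-4}/\sqrt\gamma$. The two orthogonality facts now give, almost surely,

$$\|\hat b\|_2\ge N/20. \tag{13}$$

We show that little of this norm lies at indices $j\ge k/2$. Let $b'_i=W^{-1}\sum_{l<W}b_{i+l}$. For $l<W$,

$$|b_i-b_{i+l}|\le q^i\big(|v_{t-i}-v_{t-i-l}|+2\gamma W\big).$$

Use (11) when $i\le t/2$, and use $q^i\le\delta$ when $i>t/2$. In both cases $\mathbb E|b_i-b'_i|^2\le C\delta q^i$. By (12),

$$\mathbb E\|\hat b-\hat b'\|_2\le C\sqrt\delta\,N.$$

Summation by parts gives

$$2\sin(\theta_j/2)\,\hat b'_j=\sum_i(b'_i-b'_{i+1})\sin((i+1)\theta_j).$$

Here $|b'_i-b'_{i+1}|\le4q^i/W$, and $2\sin(\theta_j/2)\ge k/N$ for $k/2\le j<N$. By (12), the norm of $\hat b'$ on these indices is at most $CN^2/(kW)\le C\delta N$.

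These constants $C$ do not depend on $\delta$. Fix $\delta$ small enough that, together with (13), they give

$$\mathbb E\Big(\sum_{j<k/2}\hat b_j^2\Big)^{1/2}\ge N/40.$$

For $j<k/2$ we have $\kappa_j\ge\kappa/4$. The $O_d(\kappa)$ error in (10) is negligible compared with $\beta N\ge10/\sqrt d$. Jensen's inequality therefore yields

$$\mathbb Ef(x_{t+1})-f^*\ge\frac\kappa8\Big(\frac{\beta N}{50}\Big)^2\ge c\beta\sqrt{Nk}\ge c'\beta\sqrt{d/\alpha}.\qquad∎$$

*Proof of Theorem 2.* If $\beta\le2C_1/T$, take $f=u$. The error is at least $(1-\beta)^T\ge c$, which suffices for large $T$.

Now let $\beta>2C_1/T$, and consider $f=\sqrt\alpha\,u$. For $t\ge T/2$, the $u$-momentum is Gaussian with mean $\sqrt\alpha$ and variance at least $\alpha/4$. Thus $\mathbb P(v_t=1)\ge c$. These times carry a constant fraction of the weight in $u_{T+1}$, so the error is at least $c\sqrt\alpha$. This settles the case $\alpha>\alpha_0(d)$ for large $T$. It also settles the case $\alpha>\sqrt d\,\beta$.

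In the remaining case, Proposition 8 gives error at least $c\sqrt\beta\sqrt{d\beta/\alpha}$. This is at least $cd^{1/4}/\sqrt T$, and at least $c\sqrt{d/T}$ when $\alpha=\beta$. ∎

## 8. Optimality and limitations

The following two lower bounds are known [19, 20]. We include the short arguments to justify the optimality claims. They apply to every algorithm that makes $T$ stochastic gradient queries.

**Gaussian noise.** Let $n\sim N(0,C)$ and $w=\mathbb E\|n\|_*$. Take $f(x)=\langle\theta,x\rangle$ with prior $\theta\sim N(0,C/T)$. The posterior mean $\hat\theta$ has law $N(0,C/(2T))$. So the Bayes error is

$$\mathbb E\|\theta\|_*-\mathbb E\|\hat\theta\|_*=(1-2^{-1/2})\,w/\sqrt T.$$

For $C=I$, the cube has sub-Gaussian constant $\sigma=\sqrt d$ and $w\asymp d$. The spectral ball of $a\times b$ matrices with $a\le b$ has $\sigma=\sqrt a$ and $w\asymp a\sqrt b$. In both cases $w\asymp\sigma\sqrt d$.

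**Heavy tails on the cube.** Let $T\ge d$, $\tau=d/(2T)$ and $B=\sigma\tau^{-1/p}/2$. Draw $\theta$ uniformly from $\{\pm1\}^d$. With probability $\tau$, the oracle returns $B\theta_i$ in a uniformly random coordinate $i$ and zero elsewhere. Otherwise it returns $0$.

This oracle satisfies (N) for $f(x)=(\tau B/d)\langle\theta,x\rangle$. Each coordinate is never observed with probability at least $\frac12$, and then costs $\tau B/d$ in expectation. The error is therefore at least $\frac\sigma4(d/2T)^{\nu}$.

**Limitations.** We assume exact orthogonalization and do not treat Nesterov momentum. For Muon, $d$ is the number of matrix entries. Under strongly anisotropic noise, the dimension-free $\epsilon^{-3}$ bound of [3] can therefore be smaller than Theorem 1 at moderate accuracy. The modified nonsmooth methods of [10–12] also have better dimension dependence. Theorem 2 does not cover time-varying parameters or $\beta>\alpha$. Theorem 3 requires (R), which the adaptive methods do not.
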